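\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[algo2e,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}

\title{Optimal Bicriteria Approximation of Navigable Graphs\\ in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph on an $n$-point metric $(P,\sfd)$ is $\alpha$-navigable if, for all distinct $s,t\in P$, some out-neighbor $u$ of $s$ satisfies $\sfd(u,t)<\sfd(s,t)/\alpha$. The $(\alpha,\beta)$-bicriteria problem asks for an $\alpha$-navigable graph that is small compared with the sparsest $\beta$-navigable graph. Chen and Zhang obtained ratio $5$ for $\beta=2\alpha+8+4/\alpha$ and ratio $O(\log n)$ for $\beta=\alpha+5+2/\alpha$ in near-quadratic time, and later extended the logarithmic ratio to $\beta=\alpha$.

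We determine the best possible ratio, up to a factor $1+o(1)$, for every pair of constants $\beta\ge\alpha\ge1$. One algorithm attains all these ratios in $\Ot(n^2)$ time. For $\beta\ge2\alpha$ we obtain ratio $1+\eps$ deterministically in $O(\eps^{-1}n^2\log^2n)$ time. For $\beta<2\alpha$ we obtain ratio $\kappa\ln n+O(1)$ with high probability, and we prove that ratio $(\kappa-\eta)\ln n$ is NP-hard for every $\eta>0$. The constant $\kappa=\kappa(\alpha,\beta)$ is an explicit step function with values $\frac12,\frac23,\frac34,\ldots$ and $1$. It equals $\frac12$ whenever $\alpha+2\le\beta<2\alpha$.
\end{abstract}

\section{Introduction.}

Graph-based methods for nearest neighbor search, such as HNSW \cite{MY} and DiskANN \cite{DiskANN}, store a directed graph on the data and answer a query by walking greedily toward it. Indyk and Xu \cite{IX} showed that the following property, with $\alpha>1$, makes this walk converge quickly to an approximate nearest neighbor.

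\begin{definition}[\cite{DiskANN,IX}]
Let $(P,\sfd)$ be a metric on $n\ge2$ points and let $\alpha\ge1$. For a \emph{source} $s\in P$, a point $u$ \emph{$\alpha$-covers} a \emph{target} $t\ne s$ if $\sfd(u,t)<\sfd(s,t)/\alpha$. A directed graph on $P$ is \emph{$\alpha$-navigable} if, for every source $s$, every target is $\alpha$-covered by an out-neighbor of $s$. The minimum number of edges of such a graph is $\OPT_\alpha$.
\end{definition}

Khanna, Padaki, and Waingarten \cite{KPW} and Conway et al.\ \cite{C1} observed that minimizing the number of edges amounts to solving one Set Cover instance per source. This gives ratio $\ln n+1$ in $O(n^3)$ time. They also showed that ratio $o(\log n)$ is NP-hard. The first of these papers proposed a relaxed benchmark.

\begin{definition}[\cite{KPW}]
For $\beta\ge\alpha$, an \emph{$(\alpha,\beta)$-bicriteria $c$-approximation} is an $\alpha$-navigable graph with at most $c\cdot\OPT_\beta$ edges.
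\end{definition}

Write $\Delta$ for the aspect ratio of the metric and $\omega$ for the matrix multiplication exponent, and let $\Ot$ suppress factors polylogarithmic in $n$. Ratio $O(\log n)$ in time $\Ot(n^\omega\log\Delta/\eps)$ was obtained for $\beta=2(1+\eps)\alpha$ in \cite{KPW} and for $\beta=(1+\eps)\alpha$ in \cite{C2}. Chen and Zhang \cite{CZ1} gave a deterministic $\Ot(\alpha n^2\log\Delta)$-time algorithm with ratio $5$ for $\beta=2\alpha+8+4/\alpha$ and ratio $8(\ln n+1)$ for $\beta=\alpha+5+2/\alpha$. They also proved $\Omega(\log n)$ hardness for every $\beta<2\alpha$, and noted that ratio $1$ is achievable at $\beta=2\alpha$ in cubic time. In a second paper \cite{CZ2} they gave a randomized $\Ot(n^2)$-time algorithm with ratio $O(\log n)$ for $\beta=\alpha$, and outlined a refinement to $(1+\eps)(\ln n+1)$.

Two gaps remain. The near-quadratic constant-factor guarantee does not reach the threshold $2\alpha$. Below the threshold, these results do not tell us whether taking $\beta>\alpha$ improves on the ratio $\ln n$, even in polynomial time.

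\begin{question}\label{q}
What is the best approximation ratio for each pair $(\alpha,\beta)$, and can it be attained in near-quadratic time?
\end{question}

\subsection{Our Results.}

We answer Question~\ref{q} for all pairs. For an integer $j\ge1$, let $\beta_j=\beta_j(\alpha)$ be the positive solution of
\begin{equation}\label{eq:threshold}
\frac{\beta}{\alpha}=1+\Bigl(1+\frac1\beta\Bigr)\Bigl(\frac2\beta\Bigr)^{j}.
\end{equation}
The solution is unique because the left side increases with $\beta$ and the right side decreases. We have $\alpha+2>\beta_1>\beta_2>\cdots$, and $\beta_j$ tends to $\max\{\alpha,2\}$. Define
\[
\kappa(\alpha,\beta)=
\begin{cases}
\dfrac{L}{L+1}&\text{if $\beta>\max\{\alpha,2\}$, where $L=\min\{j\ge1:\beta_j\le\beta\}$,}\\[6pt]
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:alg}
Given an $n$-point metric, any $\alpha\ge1$, and $\eps\in(0,1]$, one can build in $\Ot(n^2/\eps)$ time an $\alpha$-navigable graph $(P,E)$ with all of the following properties.
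\begin{enumerate}[(a)]
\item $|E|\le(1+\eps)\,\OPT_{2\alpha}$.
\item $|E|\le\OPT_{2\alpha+3}$.
\item With probability $1-O(n^{-2})$, we have $|E|\le\bigl(\kappa(\alpha,\beta)\ln n+18\bigr)\OPT_\beta$ for every $\beta\ge\alpha$.
\end{enumerate}
Property (a) alone can be achieved deterministically in $O(\eps^{-1}n^2\log^2n)$ time, and property (b) alone deterministically in $O(n^2)$ time. The running times do not depend on $\alpha$ or $\Delta$.
\end{theorem}

Part (a) lowers the ratio $5$ of \cite{CZ1} to $1+\eps$ and moves the benchmark to exactly $2\alpha$. Part (c) gives ratio $\frac12\ln n+O(1)$ already for $\beta=\alpha+2$. Our second result shows that every step of $\kappa$ has the right height and the right location.

\begin{theorem}\label{thm:hard}
For all constants $1\le\alpha\le\beta<2\alpha$ and $\eta\in(0,\frac12)$, computing an $(\alpha,\beta)$-bicriteria $(\kappa(\alpha,\beta)-\eta)\ln n$-approximation is NP-hard.
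\end{theorem}

No ratio below $1$ is possible for any $\beta$, since the uniform metric requires the complete graph. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, Theorem~\ref{thm:alg} with $\eps=1/\lceil\ln n\rceil$ is optimal up to a factor $1+o(1)$ for every fixed $(\alpha,\beta)$. For example, when $\alpha=4$ we have $\beta_1\approx5.66$ and $\beta_2\approx4.83$. The optimal ratio is then $1$ on $[8,\infty)$, about $\frac12\ln n$ on $[\beta_1,8)$, about $\frac23\ln n$ on $[\beta_2,\beta_1)$, and so on.

\begin{table}[ht]
\centering\small
\caption{Bicriteria bounds for constant $\alpha$. A star marks a randomized algorithm.}
\medskip
\begin{tabular}{llll}
\toprule
Benchmark $\beta$ & Ratio & Time & Reference\\
\midrule
$\alpha$ & $\ln n+1$ & $O(n^3)$ & \cite{KPW,C1}\\
$\alpha$ & $(1+\eps)(\ln n+1)$ & $O_\eps(n^2\log^2n)$ $^*$ & \cite{CZ2}\\
$\alpha+5+2/\alpha$ & $8(\ln n+1)$ & $\Ot(n^2\log\Delta)$ & \cite{CZ1}\\
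$2\alpha+8+4/\alpha$ & $5$ & $\Ot(n^2\log\Delta)$ & \cite{CZ1}\\
$2\alpha$ & $1$ & $O(n^3)$ & \cite{CZ1}\\
any $\beta<2\alpha$ & $o(\log n)$ & NP-hard & \cite{CZ1}\\
\midrule
any $\beta<2\alpha$ & $\kappa\ln n+18$ & $\Ot(n^2)$ $^*$ & This work\\
any $\beta<2\alpha$ & $(\kappa-\eta)\ln n$ & NP-hard & This work\\
$2\alpha$ & $1+\eps$ & $O(\eps^{-1}n^2\log^2n)$ & This work\\
$2\alpha+3$ & $1$ & $O(n^2)$ & This work\\
\bottomrule
\end{tabular}
\end{table}

We leave two refinements open. Unlike the logarithmic guarantee of \cite{CZ1}, part (c) uses randomness. Also, for $2\alpha\le\beta<2\alpha+3$ our near-quadratic ratio is $1+o(1)$ and not exactly $1$.

\subsection{Technical Overview.}

\paragraph{Why Set Cover can be beaten.}
Covering $y$ elements costs about $\ln y$ times the optimum, so we look for a small set of \emph{proxies} whose $\beta$-coverage forces $\alpha$-coverage of all targets. Small proxy sets exist because every target is also a source. Suppose a $\beta$-navigable graph has out-degrees at most $D$. The out-neighbors of $s$ split its targets into $D$ groups. The out-neighbors of a well-chosen member of a group split that group again, and multiply its radius by $2/\beta$. Equation~\eqref{eq:threshold} says that after $j$ such refinements the group centers are proxies. In general some points have degree above $D$, but there are at most $\OPT_\beta/D$ of them, and they serve as their own proxies. Balancing the two counts gives the exponent $j/(j+1)$. The hard instances realize this hierarchy as a tree.

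\paragraph{Near-quadratic time.}
We use two tools from \cite{CZ2}: pivots with small Thorup--Zwick clusters \cite{TZ}, shared by all sources, and greedy coverage of a sample of targets. Combining the pivots with the ordered greedy rule of DiskANN, whose packing analysis at $2\alpha$ is from \cite{CZ1}, gives (a). For (c), the algorithm never finds the proxies. It uses multiplicative weights (see \cite{AHK}) to build a random set that covers each fixed target with good probability. Few proxies escape this set, and ordered greedy then finishes with at most one edge per escaped proxy. Part (b) uses the farthest-first ordering of Gonzalez \cite{Gon}, with an edge rule similar to that of Har-Peled, Raichel, and Robson \cite{HRR}.

\section{Bicriteria Approximation in Near-Quadratic Time.}

\subsection{Algorithm Description.}

Distance queries and arithmetic operations take unit time. A set covers a target if one of its points does. Every target covers itself, and the source covers nothing. Let $k_\beta(s)$ be the least size of a set that $\beta$-covers all targets of $s$. Then $1\le k_\beta(s)<n$ and $\OPT_\beta=\sum_sk_\beta(s)$, and these quantities are nondecreasing in $\beta$.

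We describe three constructions that propose \emph{candidate} out-neighborhoods. The set $P\setminus\{s\}$ is also a candidate for $s$. Each source keeps its smallest candidate. Let $\mathcal K$ be the set of powers of two in $[1,2n)$.

\paragraph{Pivots.}
For $A\subseteq P$ put $\sfd(A,t)=\min_{a\in A}\sfd(a,t)$, with $\sfd(\emptyset,t)=\infty$. The \emph{bunch} of $t$ and the \emph{cluster} of $u$ are
\[
B_A(t)=\{u:\sfd(u,t)<\sfd(A,t)\},\qquad C_A(u)=\{t:\sfd(u,t)<\sfd(A,t)\}.
\]
As observed in \cite{CZ2}, for every source $s$ and every $\beta\ge1$,
\begin{equation}\label{eq:lists}
\text{if $u$ $\beta$-covers $t$ and $A$ does not, then $u\in B_A(t)$ and $t\in C_A(u)$.}
\end{equation}
Indeed, $\sfd(u,t)<\sfd(s,t)/\beta\le\sfd(A,t)$. We use a deterministic form of the center selection of \cite{TZ}, proved in Section~\ref{sec:time}.

\begin{lemma}\label{lem:pivots}
For any real $k>0$, one can compute deterministically in $O(n^2\log n)$ time a set $A(k)$ of at most $k$ points, together with its bunches and clusters, such that every bunch and cluster has size $O(n\log n/k)$.
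\end{lemma}

\paragraph{Completing a partial solution.}
Algorithm~\ref{alg:complete} extends $A\cup S$ by at most $h$ points.

\begin{algorithm2e}[ht]
\caption{Complete$(s,A,S,h)$}\label{alg:complete}
Mark every target that $A$ $\alpha$-covers, and set $X\gets\emptyset$\;
\lForEach{$u\in S$}{mark the targets in $C_A(u)$ that $u$ $\alpha$-covers}
\ForEach{target $t$, in nondecreasing order of $\sfd(s,t)$}{
  \If{$t$ is unmarked}{
    Add $t$ to $X$, and stop with failure if $|X|>h$\;
    Mark the targets in $C_A(t)$ that $t$ $\alpha$-covers\;
  }
}
Propose the candidate $(A\cup S\cup X)\setminus\{s\}$\;
\end{algorithm2e}

\paragraph{The ordered-greedy construction.}
For every $s\in P$ and $k\in\mathcal K$, run $\mathrm{Complete}(s,A(\eps k/2),\emptyset,k)$.

\paragraph{The farthest-first construction.}
Choose $p_1$ arbitrarily and put $\lambda(p_1)=\infty$. For $i=2,\ldots,n$, let $p_i$ be a point farthest from $\{p_1,\ldots,p_{i-1}\}$, and let $\lambda(p_i)$ be its distance from that set. For every $s$, propose
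\[
N(s)=\{p\ne s:\sfd(s,p)<(\alpha+1)\lambda(p)\}.
\]

\paragraph{The sampling construction.}
Put $\ell=\lceil\ln n\rceil$, $\delta=1/(16\ell)$ and $T=\ell/\delta^2$. Run Algorithm~\ref{alg:sample} for every $s\in P$, $\beta\in\{\alpha,\beta_1,\ldots,\beta_\ell\}$ and $k\in\mathcal K$.

\begin{algorithm2e}[ht]
\caption{Sample$(s,\beta,k)$}\label{alg:sample}
$A\gets A(k)$, and $U\gets$ the targets that $A$ does not $\beta$-cover\;
\lIf{$U=\emptyset$}{propose $A\setminus\{s\}$ and stop}
Give every $t\in U$ weight $1$\;
\For{$r=1,\ldots,T$}{
  Draw $5kT$ independent samples from $U$, with probabilities proportional to the weights\;
  Form $S_r$ in $k$ greedy steps, each choosing a point that $\beta$-covers the most samples not yet covered (counted with multiplicity)\;
  Multiply by $1+\delta$ the weight of every $t\in U$ that $S_r$ does not $\beta$-cover\;
}
\ForEach{$i\in\{0,\ldots,\ell\}$, repeated $6\ell$ times independently}{
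  $S\gets$ the union of $i$ independent uniform draws from the list $S_1,\ldots,S_T$\;
  Run $\mathrm{Complete}(s,A,S,6k)$\;
}
\end{algorithm2e}

The numbers $\beta_j$ need not be computed. By \eqref{eq:threshold}, a point $u$ $\beta_j$-covers $t$ exactly when $x=\sfd(u,t)/\sfd(s,t)$ satisfies $x\bigl(1+(1+x)(2x)^j\bigr)<1/\alpha$.

\subsection{Running Time.}\label{sec:time}

The farthest-first construction takes $O(n^2)$ time if we maintain each point's distance to the chosen prefix. For the other two constructions, we first sort $P$ by distance from every point, in $O(n^2\log n)$ time.

\begin{proof}[Proof of Lemma~\ref{lem:pivots}]
If $k\ge n$, take $A=P$. Otherwise let $c=\lceil C_0n\ln n/k\rceil$ for a large absolute constant $C_0$. If $c\ge n$, take $A=\emptyset$. So assume $c<n$.

Start with a greedy hitting set $A$ for the $n$ sets formed by the $c$ nearest points of each $t$. Each greedy step hits at least a $c/n$ fraction of the remaining sets, so this uses $O((n/c)\log n)$ points and $O(n^2)$ time. All bunches now have size at most $c$. Adding points to $A$ only shrinks bunches and clusters.

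We reduce the clusters in phases. Let $H\neq\emptyset$ be the set of points whose cluster has size above $c$ when a phase starts. During the phase, put
\[
x_t=|B_A(t)\cap H|,\qquad \Phi=\sum_tx_t=\sum_{u\in H}|C_A(u)|.
\]
Adding to $A$ the point of $B_A(t)\cap H$ that is $i$-th nearest to $t$ lowers $x_t$ by at least $x_t-i+1$. Credit this amount to that point. The credits total at least $\sum_tx_t^2/2\ge\Phi^2/(2n)$, so adding the point with the most credit lowers $\Phi$ by at least $\Phi^2/(2n|H|)$. This raises $1/\Phi$ by at least $1/(2n|H|)$. After $j$ such steps, $\Phi\le2n|H|/j$.

End the phase once $\Phi\le c|H|/2$. This takes at most $\lceil4n/c\rceil$ steps and leaves at most $|H|/2$ clusters of size above $c$. After $O(\log n)$ phases none is left, and $|A|=O((n/c)\log n)\le k$ when $C_0$ is large enough.

At the start of a phase we extract the sorted lists $B_A(t)\cap H$ in $O(n^2)$ time. A step then costs $O(n+\Phi)$, so the phase costs $O(n^2+n|H|\log n)$. Since $|H|$ halves between phases, the total is $O(n^2\log n)$.
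\end{proof}

Only $O(\log n)$ pivot sets are used, and all sources share them. Computing them and storing the values $\sfd(A,t)$ takes $O(n^2\log^2n)$ time. If all clusters have size at most $c$, then Complete takes $O(n+(|S|+h)c)$ time. In the ordered-greedy construction this is $O(\eps^{-1}n\log n)$ per call, and $O(\eps^{-1}n^2\log^2n)$ overall.

In Sample, bunches and clusters have size $\Ot(n/k)$. By \eqref{eq:lists}, scanning the bunches of the $\Ot(k)$ samples lists all pairs of a sample and a point that $\beta$-covers it. There are $\Ot(n)$ such pairs, so the greedy steps take $\Ot(n)$ time with a priority queue. Again by \eqref{eq:lists}, scanning the clusters of $S_r$ finds all targets in $U$ that $S_r$ $\beta$-covers, in $\Ot(n)$ time. Each call to Complete also takes $\Ot(n)$ time. The numbers of rounds and calls are polylogarithmic, so the sampling construction takes $\Ot(n^2)$ time.

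\subsection{Proof of Correctness.}

\begin{lemma}\label{lem:correct}
Every candidate for $s$ $\alpha$-covers all targets of $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:lists}, between iterations of the main loop of Complete, a target is marked exactly when $A\cup S\cup X$ $\alpha$-covers it. Every target is marked by the end of its own iteration. This handles the candidates proposed by Complete. If Sample stops with $U=\emptyset$, then $A$ $\beta$-covers all targets, and $\beta\ge\alpha$.

For $N(s)$, fix a target $t$ and put $r=\sfd(s,t)/\alpha$. Let $p$ be the first point in the farthest-first order with $\sfd(p,t)<r$. Then $p$ $\alpha$-covers $t$, so $p\ne s$. All earlier points are at distance at least $r$ from $t$, so $\lambda(p)\ge r$. Hence $\sfd(s,p)<\alpha r+r\le(\alpha+1)\lambda(p)$, and $p\in N(s)$.
\end{proof}

\subsection{Constant Bicriteria Approximation.}

The next lemma is the packing argument of \cite[Section~1.2]{CZ1}, applied to the remaining targets.

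\begin{lemma}\label{lem:packing}
Suppose a set $Y'$ $2\alpha$-covers every target that $A\cup S$ does not $\alpha$-cover. Then $|X|\le|Y'|$ throughout $\mathrm{Complete}(s,A,S,h)$. In particular, the call succeeds if $|Y'|\le h$.
\end{lemma}

\begin{proof}
Every point of $X$ is $2\alpha$-covered by $Y'$. Suppose one point $2\alpha$-covers both $t,t'\in X$, where $t$ was added first. Then
\[
\sfd(t,t')<\frac{\sfd(s,t)+\sfd(s,t')}{2\alpha}\le\frac{\sfd(s,t')}{\alpha}.
\]
So $t'$ was marked before its iteration, a contradiction.
\end{proof}

\begin{lemma}\label{lem:constant}
For every $s$, the ordered-greedy construction proposes a candidate of size at most $(1+\eps)k_{2\alpha}(s)$. Moreover, $|N(s)|\le k_{2\alpha+3}(s)$.
\end{lemma}

\begin{proof}
Take $k\in\mathcal K$ with $k_{2\alpha}(s)\le k<2k_{2\alpha}(s)$. By Lemma~\ref{lem:packing}, the call for this $k$ succeeds with a candidate of size at most $\eps k/2+k_{2\alpha}(s)\le(1+\eps)k_{2\alpha}(s)$.

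Now let $p,p'\in N(s)$ with $p$ earlier in the farthest-first order, so that $\lambda(p')\le\sfd(p,p')$. If one point $(2\alpha+3)$-covered both, we would have
\[
(2\alpha+3)\sfd(p,p')<\sfd(s,p)+\sfd(s,p')\le2\sfd(s,p')+\sfd(p,p')<(2\alpha+3)\sfd(p,p').
\]
Thus $(2\alpha+3)$-covering the targets in $N(s)$ requires $|N(s)|$ points.
\end{proof}

\subsection{Logarithmic Bicriteria Approximation.}

The main structural step shows that the total size $\OPT_\beta$ controls the cost of much stronger navigability at each single source.

\begin{lemma}[Boosting]\label{lem:boost}
Let $\beta\ge2$, let $j\ge1$ be an integer, and put $\gamma=\beta(\beta/2)^j$. Every source $s$ satisfies
\[
k_\gamma(s)\le3\,k_\beta(s)\Bigl(\frac{\OPT_\beta}{k_\beta(s)}\Bigr)^{j/(j+1)}.
\]
\end{lemma}

\begin{proof}
Fix a $\beta$-navigable graph in which every $p$ has out-degree $k_\beta(p)$. Let $D=(\OPT_\beta/k_\beta(s))^{1/(j+1)}$. Call $p$ \emph{heavy} if $k_\beta(p)+1>D$, and \emph{light} otherwise. Since $n\le\OPT_\beta$, the number of heavy points is at most $2\OPT_\beta/D=2k_\beta(s)D^j$.

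We show by induction on $i$ that the light targets of $s$ can be partitioned into at most $k_\beta(s)D^i$ groups, where each group $Q$ has a center $u\in P$ with
\begin{equation}\label{eq:groups}
\sfd(u,t)<\Bigl(\frac2\beta\Bigr)^i\,\frac{\sfd(s,t)}{\beta}\qquad\text{for all }t\in Q.
\end{equation}
For $i=0$, assign each light target to an out-neighbor of $s$ that $\beta$-covers it.

For the inductive step, take a nonempty group $Q$ with center $u$, and let $p$ be a point of $Q$ nearest to $u$. Then $\sfd(p,t)\le2\sfd(u,t)$ for all $t\in Q$. Assign each $t\in Q\setminus\{p\}$ to an out-neighbor $u'$ of $p$ with
\[
\sfd(u',t)<\frac{\sfd(p,t)}{\beta}\le\frac2\beta\,\sfd(u,t),
\]
and make $\{p\}$ a group with center $p$. Since $p$ is light, $Q$ splits into at most $k_\beta(p)+1\le D$ groups, which satisfy \eqref{eq:groups} for $i+1$.

For $i=j$, the centers $\gamma$-cover all light targets. Adding the heavy points gives $k_\gamma(s)\le3k_\beta(s)D^j$.
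\end{proof}

\begin{definition}
A set $Y$ of targets is a \emph{$\beta$-proxy set} for $s$ if every target $t$ has a \emph{proxy} $g\in Y$ such that $g$ $2\alpha$-covers $t$, and every point that $\beta$-covers $g$ also $\alpha$-covers $t$. Let $y_\beta(s)$ be the least size of such a set.
\end{definition}

For $\beta\ge\alpha$ every target is a proxy for itself, so $y_\beta(s)<n$.

\begin{lemma}\label{lem:proxy}
If $\beta=\beta_j\le2\alpha$, then $y_\beta(s)\le3k_\beta(s)\bigl(\OPT_\beta/k_\beta(s)\bigr)^{j/(j+1)}$.
\end{lemma}

\begin{proof}
Recall that $\beta_j>2$, and let $\gamma=\beta(\beta/2)^j$. Equation~\eqref{eq:threshold} reads
\[
\frac1\beta+\Bigl(1+\frac1\beta\Bigr)\frac1\gamma=\frac1\alpha.
\]
In particular $1/\gamma<1/\alpha-1/\beta\le1/(2\alpha)$. Suppose $g$ $\gamma$-covers $t$. Then $g\ne s$, and $g$ $2\alpha$-covers $t$. If $u$ $\beta$-covers $g$, then
\[
\sfd(u,t)<\frac{\sfd(s,g)}\beta+\sfd(g,t)\le\frac{\sfd(s,t)}\beta+\Bigl(1+\frac1\beta\Bigr)\sfd(g,t)<\frac{\sfd(s,t)}\alpha.
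\]
So $g$ is a proxy for $t$. Hence $y_\beta(s)\le k_\gamma(s)$, and Lemma~\ref{lem:boost} applies.
\end{proof}

Write $\ln^+x=\max\{0,\ln x\}$.

\begin{lemma}\label{lem:sample}
Fix $s$ and $\beta\ge\alpha$. Let $k^\star=k_\beta(s)$, and take $k\in\mathcal K$ with $k^\star\le k<2k^\star$. With probability $1-O(n^{-4})$, $\mathrm{Sample}(s,\beta,k)$ proposes a candidate of size at most
\[
k^\star\Bigl(\ln^+\frac{y_\beta(s)}{k^\star}+16\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $U\ne\emptyset$. Put $q=e^{-k/k^\star}>e^{-2}$.

In any round, $k^\star$ points suffice to $\beta$-cover all samples. So $S_r$ misses at most a fraction $(1-1/k^\star)^k\le q$ of them. Condition on the weights at the start of the round, and fix a set that misses more than a fraction $q+\delta$ of the weight. By Hoeffding's inequality, it misses at most a fraction $q$ of the samples with probability at most $\exp(-2\delta^2\cdot5kT)\le n^{-10k}$. There are at most $n^k$ possibilities for $S_r$. Hence, with probability at least $1-Tn^{-9}$, every $S_r$ misses at most a fraction $q+\delta$ of the weight in its round. Fix such an outcome.

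Each round multiplies the total weight by at most $1+\delta(q+\delta)$. If $t\in U$ is missed in $m_t$ rounds, then, since $\ln n\le\delta^2T$,
\[
(1+\delta)^{m_t}\le n\,e^{\delta(q+\delta)T}\le e^{\delta(q+2\delta)T}.
\]
Using $\ln(1+\delta)\ge\delta/(1+\delta)$ and $1+2e^2<16$, we get
\[
\frac{m_t}{T}\le(1+\delta)(q+2\delta)\le q\,e^{16\delta}=q\,e^{1/\ell}.
\]
So for $i\le\ell$, a union $S$ of $i$ random draws misses any fixed $t\in U$ with probability at most $e\,q^i$.

Let $Y$ be a smallest $\beta$-proxy set, and consider
\[
i=\Bigl\lceil\frac{k^\star}{k}\ln^+\frac{|Y|}{k^\star}\Bigr\rceil\le\ell.
\]
Let $Y'$ consist of the points of $Y$ that $A\cup S$ does not $\beta$-cover. Then $\mathbb E|Y'|\le e\,q^i|Y|\le ek^\star$. By Markov's inequality, $|Y'|\le6k$ with probability at least $1/2$. This happens in one of the $6\ell$ repetitions, except with probability $2^{-6\ell}\le n^{-4}$.

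In that repetition, a target that $A\cup S$ does not $\alpha$-cover has its proxy in $Y'$, and is therefore $2\alpha$-covered by $Y'$. By Lemma~\ref{lem:packing}, Complete succeeds. Its candidate has size at most
\[
k+ik+6k\le k^\star\ln^+\frac{|Y|}{k^\star}+8k\le k^\star\Bigl(\ln^+\frac{|Y|}{k^\star}+16\Bigr).\qedhere
\]
\end{proof}

\subsection{Combining the Constructions.}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The output is $\alpha$-navigable by Lemma~\ref{lem:correct}, and Section~\ref{sec:time} gives the running times. Summing Lemma~\ref{lem:constant} over all sources gives (a) and (b).

With probability $1-O(n^{-2})$, the conclusion of Lemma~\ref{lem:sample} holds for all sources and all parameters in $\{\alpha,\beta_1,\ldots,\beta_\ell\}$. Assume this, and fix any $\beta\ge\alpha$. If $\beta\ge2\alpha$, then (c) follows from (a). So let $\beta<2\alpha$.

Suppose $\kappa(\alpha,\beta)=L/(L+1)$ with $L\le\ell$. Write $k_s=k_{\beta_L}(s)$ and $W=\OPT_{\beta_L}\le\OPT_\beta$. Lemmas~\ref{lem:proxy} and~\ref{lem:sample} give
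\[
|E|\le\sum_sk_s\Bigl(\frac L{L+1}\ln\frac W{k_s}+\ln3+16\Bigr)\le\Bigl(\frac L{L+1}\ln n+18\Bigr)W,
\]
because the distribution $(k_s/W)_{s\in P}$ has entropy at most $\ln n$.

Otherwise $\kappa(\alpha,\beta)\ln n\ge\ln n-1$. Lemma~\ref{lem:sample} with parameter $\alpha$ gives $|E|\le(\ln n+16)\OPT_\alpha$, which implies (c).
\end{proof}

\section{Hardness Proof.}

We need hard Set Cover instances with very few sets. They come from the reduction of Feige \cite{Feige} and Moshkovitz \cite{Mosh}. Since the number of sets matters here, we repeat their argument with suitable parameters. It rests on two published results.

A \emph{Label Cover} instance is a bipartite multigraph with an alphabet $\Sigma$ and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling satisfies $e$ if $\pi_e$ maps the label of its left endpoint to the label of its right endpoint.
\begin{enumerate}[(i)]
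\item (Dinur and Steurer \cite{DS}.) For instances with $z$ edges and $|\Sigma|=z$, it is NP-hard to decide whether all edges can be satisfied or at most a fraction $(\ln z)^{-3}$ can. Their result allows any constant power of the logarithm, and the normalization used here follows by replicating edges and padding $\Sigma$.
\item (Anti-universal sets of Naor, Schulman, and Srinivasan \cite{NSS}; see also \cite{Feige}.) For constant $D\ge2$ and $r\le|\Sigma|$, there is a family $\mathcal W$ of at most $(\frac D{D-1})^rr^{O(\log r)}\log|\Sigma|$ maps $\Sigma\to[D]$ with the following property. For every partial map $\phi:\Sigma\to[D]$ defined on at most $r$ labels, some $w\in\mathcal W$ differs from $\phi$ on each of these labels. The family is constructible in time polynomial in $|\Sigma|$ and the size bound.
\end{enumerate}

\begin{lemma}\label{lem:sc}
Fix $\delta\in(0,1)$. Given a feasible Set Cover instance with $N$ elements and $m\le N^\delta$ sets, and an integer $k\ge\ln^2N$, it is NP-hard to distinguish the \emph{yes} case, where $k$ sets form a cover, from the \emph{no} case, where every cover has more than $(1-\delta)k\ln N$ sets.
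\end{lemma}

\begin{proof}
Take an instance from (i) with $z$ large. Let $D$ be a large constant, let $r=\lceil D^3\ln z\rceil$, and take $\mathcal W$ from (ii). An \emph{arc} is a pair $(x,e)$ of edges, possibly equal, with the same left endpoint. A \emph{test} is a tuple $\xi=((x_1,e_1),\ldots,(x_D,e_D))$ of arcs in which all $e_i$ have the same right endpoint.

The elements are the pairs $(\xi,w)$ with $w\in\mathcal W$. For each edge $x$ and label $\sigma$ there is a set $F_{x,\sigma}$. It contains $(\xi,w)$ if $x_i=x$ and $w(\pi_{e_i}(\sigma))=i$ for some $i$. There are at most $z^{2D}|\mathcal W|\le\exp((1+5/D)r/D)$ elements. Duplicate elements until their number is $N=\lfloor\exp((1+5/D)r/D)\rfloor$, and put $k=z$. For large $D$ and $z$ we have $m=z^2\le N^\delta$ and $k\ge\ln^2N$, and the construction takes polynomial time.

If a labeling satisfies all edges, choose for each $x$ the set $F_{x,\sigma}$ with $\sigma$ the label of the left endpoint of $x$. These $k$ sets cover every $(\xi,w)$: take $i$ to be the value of $w$ on the label of the right endpoint of $\xi$. In particular, an infeasible instance can be rejected outright.

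Conversely, suppose some cover has at most $(1-1/D)zr/D$ sets. Let $\Lambda(x)$ be the set of labels $\sigma$ for which it uses $F_{x,\sigma}$. Draw a random arc by choosing $e$ uniformly, and then $x$ uniformly among the edges with the same left endpoint. Then $x$ is also uniform. Draw a random test by taking the right endpoint $v$ of a uniform edge, and then $D$ independent arcs conditioned on $e$ ending at $v$. By Markov's inequality, $\sum_i|\Lambda(x_i)|\le r$ with probability at least $1/D$.

For such a test, the sets $\pi_{e_i}(\Lambda(x_i))$ cannot be pairwise disjoint. Otherwise, let $\phi$ equal $i$ on the $i$-th set, and (ii) yields an uncovered element $(\xi,w)$. By symmetry, with probability at least $D^{-3}$ the first two of these sets intersect and $|\Lambda(x_1)|,|\Lambda(x_2)|\le r$.

Now let each left vertex pick a random incident edge $x$ and a random label from $\Lambda(x)$. Let each right vertex $v$ pick a random arc $(x,e)$ conditioned on $e$ ending at $v$, and take $\pi_e(\sigma)$ for a random $\sigma\in\Lambda(x)$. Undefined choices are made arbitrarily. A uniform edge, together with the choices at its endpoints, is distributed as the first two arcs of a random test. So it is satisfied with probability at least $D^{-3}r^{-2}>(\ln z)^{-3}$. Thus, when no labeling satisfies more than a fraction $(\ln z)^{-3}$, every cover has more than $\frac{1-1/D}{1+5/D}\,k\ln N\ge(1-\delta)k\ln N$ sets.
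\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $L\ge1$ be any constant integer with
\begin{equation}\label{eq:hard}
\frac\beta\alpha<1+\Bigl(1+\frac1\beta\Bigr)\Bigl(\frac2\beta\Bigr)^{L-1}.
\end{equation}
We show that ratio $(\frac L{L+1}-\eta)\ln n$ is NP-hard for every $\eta\in(0,\frac12)$. This suffices. Indeed, \eqref{eq:hard} holds for $L=1$ because $\beta<2\alpha$, and for $L\ge2$ it says $\beta<\beta_{L-1}$. So it holds for the $L$ that defines $\kappa$, and it holds for all $L$ when $\kappa=1$.

Decreasing $\alpha$ and increasing $\beta$ only makes the problem easier. As \eqref{eq:hard} and $\beta<2\alpha$ are strict, we may assume that $\alpha$ and $\beta$ are rational. Choose a positive rational $\theta<\min\{1,2/\beta\}$ and put
\[
h=\theta^{L-1},\qquad\tau=\min\{2,\;1+h+h/\beta\},\qquad R=\alpha\tau.
\]
By \eqref{eq:hard} and $\beta<2\alpha$, taking $\theta$ close enough to $\min\{1,2/\beta\}$ ensures $R>\beta$.

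\paragraph*{Reduction from Set Cover.}
Take an instance from Lemma~\ref{lem:sc} with $\delta<\min\{\eta/2,1/L\}$ and $N$ large, and let $\mathcal F$ be its family of sets. Put $b=\lceil(N(m+1))^{1/L}\rceil$ and $K=b^{L+1}$. Note that $b\ge m+1$.

Let $V$ be the set of non-root nodes of the complete $b$-ary tree of depth $L$. The $b$ subtrees below the root are its \emph{branches}. Label the leaves by elements so that every element appears in at least $m+1$ different branches. To do this, list the leaves by cycling through the branches, give each element $m+1$ consecutive leaves, and label the remaining leaves arbitrarily.

The point set is $P=V\cup\mathcal F\cup Z$, where $Z=\{s_1,\ldots,s_K\}$. Distances between distinct points are as follows.
\begin{enumerate}
\item Let $v,w\in V$ have their lowest common ancestor at depth $i$. Then $\sfd(v,w)=\theta^i$ if one is an ancestor of the other, and $\sfd(v,w)=2\theta^i$ otherwise.
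\item A set $F\in\mathcal F$ is at distance $1$ from every other set, and at distance $1+h/\beta$ from every internal node. Its distance from a leaf is $1$ if it contains the label of the leaf, and $\tau$ otherwise.
\item A point of $Z$ is at distance $R$ from every leaf and every set, and at distance $R+h$ from every internal node. Finally, $\sfd(s_i,s_j)=|i-j|/K$.
\end{enumerate}

\begin{claim}
The function $\sfd$ is a metric.
\end{claim}

\begin{proof}[Proof of claim]
Let $v,w,x\in V$ be distinct, and let the lowest common ancestor $a$ of $v,w$ have depth $i$. If $a=v$, then $\sfd(v,x)\ge\theta^i=\sfd(v,w)$, and the case $a=w$ is symmetric. Otherwise $\sfd(v,w)=2\theta^i$. If $x$ is $a$ or an ancestor of $a$, both its distances to $v,w$ are at least $\theta^i$. If not, $x$ is incomparable with one of $v,w$ and their lowest common ancestor has depth at most $i$, so that distance is at least $2\theta^i$. Thus $\sfd$ is a metric on $V$.

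All distances within $V\cup\mathcal F$ lie in $[h,2]$, and those involving a set lie in $[1,2]$. This settles the triangles in $V\cup\mathcal F$ with at least two sets. For a set $F$ and $v,w\in V$, it remains to check $|\sfd(F,v)-\sfd(F,w)|\le\sfd(v,w)$. For two leaves the left side is at most $\tau-1\le2h\le\sfd(v,w)$. In all other cases it is at most $h$, because $1\le\tau\le1+h/\beta+h$.

A triangle with exactly one point of $Z$ has two sides in $\{R,R+h\}$ and one in $[h,2]$, where $R>1$. A triangle with exactly two points of $Z$ has two equal sides longer than $1$ and a third side shorter than $1$. The points of $Z$ lie on a line.
\end{proof}

\paragraph*{Approximation Analysis.}
We bound $\OPT_\beta$ in the yes case and $\OPT_\alpha$ in the no case.

\begin{claim}\label{cl:yes}
In the yes case, $\OPT_\beta\le(1+o(1))Kk$.
\end{claim}

\begin{proof}[Proof of claim]
Link each $s_i$ to the $k$ sets of a cover. These sets $\beta$-cover all leaves and all sets, since $1<R/\beta$. They also $\beta$-cover all internal nodes, since $1+h/\beta<(R+h)/\beta$. In addition, link $s_i$ to those points $s_{i\pm r}$ that exist, for $r=\lceil(1+1/\beta)^a\rceil$ and $a=0,1,\ldots$. Every integer $x\ge1$ has such an $r$ with $0\le x-r<x/(\beta+1)$. So these $O(\log K)$ edges $\beta$-cover the targets in $Z$.

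Link every point outside $Z$ to $s_1$, which $\beta$-covers all of $Z$ because $Z$ has diameter less than $1<R/\beta$. Link every set to all other points of $V\cup\mathcal F$. Link every $v\in V$ to all sets, to all its descendants, and to all children of its proper ancestors, including the root, omitting self-loops. Then $v$ has a direct edge to each of its ancestors and descendants in $V$. Suppose $w\in V$ is incomparable with $v$, and their lowest common ancestor has depth $i$. The child $g$ of this ancestor on the path to $w$ is an out-neighbor of $v$, and
\[
\sfd(g,w)\le\theta^{i+1}<\frac{2\theta^i}{\beta}=\frac{\sfd(v,w)}\beta.
\]

So the graph is $\beta$-navigable. Since $|V|\le2b^L$, $m<b$, and $L$ is constant, only $O(b^{L+1})=O(K)$ edges leave points outside $Z$. The total is $K(k+O(\log N))$, and $k\ge\ln^2N$.
\end{proof}

\begin{claim}\label{cl:no}
In the no case, $\OPT_\alpha>(1-\delta)Kk\ln N$.
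\end{claim}

\begin{proof}[Proof of claim]
Fix an $\alpha$-navigable graph and $s\in Z$. We show that the out-degree of $s$ is at least the minimum size of a set cover. This is clear if the out-degree exceeds $m$. Otherwise, every element labels a leaf $t$ whose branch contains no out-neighbor of $s$. Some out-neighbor $u$ satisfies $\sfd(u,t)<R/\alpha=\tau$. Nodes of other branches are at distance $2\ge\tau$ from $t$, and points of $Z$ are at distance $R\ge\tau$. Sets that miss the element are at distance $\tau$. So $u$ is a set containing the element, and the out-neighbors of $s$ include a set cover.
\end{proof}

The metric has $n=O(K)$ points, so $\ln n\le(1+\delta)\frac{L+1}L\ln N+O(1)$. By Claim~\ref{cl:yes}, in the yes case a bicriteria $(\frac L{L+1}-\eta)\ln n$-approximation has at most
\[
(1-\eta)(1+\delta)(1+o(1))\,Kk\ln N<(1-\delta)Kk\ln N
\]
edges, where we used $\delta<\eta/2$. By Claim~\ref{cl:no}, in the no case every $\alpha$-navigable graph has more edges than this. Counting the edges of the output therefore solves the NP-hard problem of Lemma~\ref{lem:sc}.
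\end{proof}

\section*{Disclosure of AI Use.}
This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}\small
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.
\bibitem{CZ1} H.~Chen and T.~Zhang. Bicriteria approximate navigable graphs in general metrics. arXiv:2610.34302, 2026.
\bibitem{CZ2} H.~Chen and T.~Zhang. Nearly optimal sparse navigable graphs in general metrics. arXiv:2610.40146, 2026.
\bibitem{C1} A.~Conway, L.~Dhulipala, M.~Farach-Colton, R.~Johnson, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen. Efficiently constructing sparse navigable graphs. In \emph{SODA}, 2026.
\bibitem{C2} A.~Conway, L.~Dhulipala, M.~Farach-Colton, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen. Fast sparse $\alpha$-navigable graph construction with improved resource augmentation. arXiv:2610.38205, 2026.
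\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. See Corollary~1.4 of arXiv:1305.1979.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J.~ACM}, 45(4):634--652, 1998.
\bibitem{Gon} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoretical Computer Science}, 38:293--306, 1985.
\bibitem{HRR} S.~Har-Peled, B.~Raichel, and E.~W. Robson. The road to the closest point is paved by good neighbors. arXiv:2509.23966, 2025.
\bibitem{IX} P.~Indyk and H.~Xu. Worst-case performance of popular approximate nearest neighbor search implementations: guarantees and limitations. In \emph{NeurIPS}, 2023.
\bibitem{KPW} S.~Khanna, A.~Padaki, and E.~Waingarten. Sparse navigable graphs for nearest neighbor search: algorithms and hardness. In \emph{SODA}, 2026.
\bibitem{MY} Y.~A. Malkov and D.~A. Yashunin. Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. \emph{IEEE TPAMI}, 42(4):824--836, 2020.
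\bibitem{Mosh} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory of Computing}, 11:221--235, 2015.
\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.
\bibitem{DiskANN} S.~J. Subramanya, Devvrit, R.~Kadekodi, R.~Krishnaswamy, and H.~V. Simhadri. DiskANN: fast accurate billion-point nearest neighbor search on a single node. In \emph{NeurIPS}, 2019.
\bibitem{TZ} M.~Thorup and U.~Zwick. Compact routing schemes. In \emph{SPAA}, 2001.
\end{thebibliography}

\end{document}
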